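\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of ill-posedness for periodic cubic NLS]{A short proof of ill-posedness for the periodic cubic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Molinet proved that the cubic Schr\"odinger flow on the circle commutes with weak limits in $L^2(\T)$ up to a phase determined by the loss of mass. He deduced ill-posedness in $H^s(\T)$ for $s<0$. We give a short proof of his theorem. Starting from Bourgain's $L^4$ solutions, we pass to the limit in the nonlinearity by one integration by parts in time and the square summability of $1/(pq)$. No estimates in Bourgain spaces are needed.
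\end{abstract}

\maketitle

\section{Introduction}

This note concerns the loss of continuous dependence below $L^2$ for
\begin{equation}\label{nls}
iu_t+u_{xx}+\gamma|u|^2u=0,\qquad (t,x)\in\R\times\T,
\end{equation}
where $\T=\R/2\pi\Z$ and $\gamma\in\R\setminus\{0\}$. As in \cite{M}, well-posedness in a normed space includes the continuity of the flow map $u_0\mapsto u(t)$ in that space, at each fixed time of the interval of existence.

Scaling singles out the Sobolev index $-1/2$, and Galilean invariance the index $0$. On the circle the second is the true threshold. Bourgain \cite{B} proved global well-posedness in $H^s(\T)$ for $s\ge0$. For $s<0$, Burq, G\'erard and Tzvetkov \cite{BGT} showed that the flow is not uniformly continuous on bounded sets. Christ, Colliander and Tao \cite{CCT} then showed that the solution map into $C([0,T];H^s(\T))$ is discontinuous. Molinet \cite{M} obtained discontinuity at every fixed $t\ne0$ by computing the weak $L^2$ limits of solutions. A nonexistence theorem for $-1/8<s<0$ was later proved by Guo and Oh \cite{GO}.

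Molinet removes the term $\pi^{-1}\|u\|_{L^2}^2u$ from the nonlinearity and proves that the remainder is weakly continuous between Bourgain spaces. This takes two trilinear estimates at negative regularity, based on Bourgain's $L^4$ embedding and a division into frequency regions, together with a compact embedding and the linear estimates in these spaces. The limit is then identified through the well-posedness of a modified equation. The only other proof we know is that of Oh and Sulem \cite{OS}. They state the result as weak continuity of the Wick ordered flow, and they quote Molinet's two trilinear lemmas.

Here we work with one Fourier coefficient at a time. Its nonresonant part is a sum of oscillatory integrals $I_{p,q}$ with frequencies $2pq\neq0$. An integration by parts bounds the array $(pq\,I_{p,q})$ in $\ell^2$. Since $(1/(pq))$ is also in $\ell^2$, limits of the sum can be taken term by term. This observation replaces all the estimates in Bourgain spaces. We also avoid any Cauchy theory for the modified equation, by removing a phase before we know that it is linear in time. The only result quoted in the proof is Bourgain's theorem, which defines the flow and is also the starting point of \cite{M,OS}.

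The resonant splitting and the strategy of compactness, phase rotation and uniqueness are Molinet's. Integration by parts in time is the normal form method; see \cite{S,TT,BIT}. Guo, Kwon and Oh \cite{GKO} and Oh and Wang \cite{OW} iterate it infinitely often for \eqref{nls}. Summing against the reciprocal of the phase by Cauchy--Schwarz, and the bound \eqref{der} below, are familiar from that work. Our point is that a single step suffices for weak limits, because we need neither to sum over the output frequency nor to estimate differences of solutions.

\subsection{Main results}
Throughout, $\|\varphi\|_{L^r}^r=\int_\T|\varphi|^r\,dx$.

\begin{thm}[Molinet \cite{M}]\label{main}
Suppose that $u_{0,n}\rightharpoonup u_0$ in $L^2(\T)$, and let $u_n$ and $u$ be the solutions of \eqref{nls} with these data. If $\|u_{0,n_j}\|_{L^2}^2\to\alpha^2$ along a subsequence, then for every $t\in\R$
\[
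u_{n_j}(t)\rightharpoonup
\exp\Bigl(\frac{i\gamma}{\pi}\bigl(\alpha^2-\|u_0\|_{L^2}^2\bigr)t\Bigr)u(t)
\quad\text{in }L^2(\T).
\]
\end{thm}

\begin{rem}
The data are bounded in $L^2(\T)$, and
\[
\|u_{0,n}-u_0\|_{L^2}^2=\|u_{0,n}\|_{L^2}^2-\|u_0\|_{L^2}^2+o(1).
\]
So a value $\alpha^2>\|u_0\|_{L^2}^2$ occurs exactly when the convergence of the data is not strong.
\end{rem}

Ill-posedness follows as in \cite{M}.

\begin{coro}\label{cor}
Let $t\ne0$ and $u_0\in L^2(\T)\setminus\{0\}$. The flow map at time $t$, from $L^2(\T)$ to $\mathcal D'(\T)$, is discontinuous at $u_0$ if $L^2(\T)$ carries either its weak topology or the $H^s$ norm with $s<0$.
\end{coro}

\begin{proof}
Take $u_{0,n}=u_0+\beta e^{inx}$ with $\beta^2=\pi/(2|\gamma t|)$. These data tend to $u_0$ in both topologies, and $\alpha^2=\|u_0\|_{L^2}^2+2\pi\beta^2$. Theorem \ref{main} gives $u_n(t)\rightharpoonup-u(t)$, and $u(t)\ne0$ by conservation of mass.
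\end{proof}

\section{Proof of Theorem \ref{main}}

Put $Q_T=[-T,T]\times\T$ and $\Z_*=\Z\setminus\{0\}$. For $\varphi$ defined on $\T$ and $w$ defined on $Q_T$, write
\[
\widehat\varphi(k)=\frac1{2\pi}\int_\T e^{-ikx}\varphi(x)\,dx,
\qquad
a_k[w](t)=e^{ik^2t}\,\widehat{w(t)}(k).
\]
Thus $\|w(t)\|_{L^2}^2=2\pi\sum_k|a_k[w](t)|^2$. A function $w\in L^4(Q_T)$ solves \eqref{nls} with datum $\varphi$ if it satisfies Duhamel's formula, that is,
\begin{equation}\label{duh}
a_k[w](t)=\widehat\varphi(k)+i\gamma\int_0^t a_k[|w|^2w](s)\,ds,
\qquad k\in\Z,\ |t|\le T.
\end{equation}
The coefficients of a solution are therefore absolutely continuous, and
\begin{equation}\label{der}
\sup_{k\in\Z}|a_k[w]'(s)|\le|\gamma|\,\|w(s)\|_{L^3}^3
\quad\text{for a.e. }s.
\end{equation}

\begin{thm}[Bourgain \cite{B}]\label{bou}
For each $\varphi\in L^2(\T)$ and $T>0$, equation \eqref{nls} has exactly one solution $w\in L^4(Q_T)$ with datum $\varphi$. It belongs to $C([-T,T];L^2(\T))$ and satisfies $\|w(t)\|_{L^2}=\|\varphi\|_{L^2}$. If $\|\varphi\|_{L^2}\le R$, then $\|w\|_{L^4(Q_T)}\le C(R,T,\gamma)$.
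\end{thm}

The last bound comes with the construction. The local existence time and the size of the local solution are controlled by $R$ and $\gamma$, and conservation of mass allows iteration.

We first isolate the resonant terms. Fix $k\in\Z$ and $t\in[-T,T]$. For $w\in L^4(Q_T)$, abbreviate $a_m=a_m[w]$ and set
\[
A_{p,q}=a_{k+p}\,a_{k+q}\,\overline{a_{k+p+q}},
\qquad
I_{p,q}(w)=\int_0^t e^{2ipqs}A_{p,q}(s)\,ds .
\]

\begin{lem}\label{split}
Every $w\in L^4(Q_T)$, whether or not it is a solution, satisfies
\[
\int_0^t a_k[|w|^2w]\,ds
=\int_0^t\Bigl(\frac{\|w(s)\|_{L^2}^2}{\pi}-|a_k|^2\Bigr)a_k\,ds
+\sum_{p\ne0}\sum_{q\ne0}I_{p,q}(w).
\]
\end{lem}

\begin{proof}
For a.e.\ $s$, both $w(s)$ and $|w(s)|^2$ are in $L^2(\T)$. Apply Parseval's formula to the product $w\cdot|w|^2$, and then to $w\cdot\overline w$. Since
\[
k^2-(k+p)^2-(k+q)^2+(k+p+q)^2=2pq,
\]
we get
\[
a_k[|w|^2w]
=e^{ik^2s}\sum_p\widehat w(k+p)\,\widehat{|w|^2}(-p)
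=\sum_p\Bigl(\sum_q e^{2ipqs}A_{p,q}\Bigr).
\]
By Cauchy--Schwarz, the outer series and each inner series converge absolutely, with respective bounds $\|w(s)\|_{L^2}\|w(s)\|_{L^4}^2$ and $\|w(s)\|_{L^2}^3$. Both bounds are integrable in $s$, so the two series may be integrated term by term, one after the other. The terms with $pq=0$ add up to $(2\sum_m|a_m|^2-|a_k|^2)a_k$.
\end{proof}

The following estimate is the key step.

\begin{lem}\label{key}
If $w\in L^4(Q_T)$ solves \eqref{nls} and $\|w(0)\|_{L^2}\le R$, then
\[
\bigl\|\bigl(pq\,I_{p,q}(w)\bigr)\bigr\|_{\ell^2(\Z_*^2)}
\le R^3+\tfrac32|\gamma|R^2\|w\|_{L^3(Q_T)}^3 .
\]
\end{lem}

\begin{proof}
Each $A_{p,q}$ is absolutely continuous, so
\begin{equation}\label{ibp}
2ipq\,I_{p,q}(w)=\Bigl[e^{2ipqs}A_{p,q}(s)\Bigr]_{s=0}^{s=t}
-\int_0^te^{2ipqs}A_{p,q}'(s)\,ds.
\end{equation}
Any two of the indices $k+p$, $k+q$, $k+p+q$ determine $(p,q)$. Hence the $\ell^2$ norm in $(p,q)$ of a product $x_{k+p}\,y_{k+q}\,z_{k+p+q}$ is at most the $\ell^\infty$ norm of any one of the sequences $x,y,z$ times the $\ell^2$ norms of the other two.

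By conservation of mass, $\|a(s)\|_{\ell^\infty}\le\|a(s)\|_{\ell^2}\le R$. In each of the three terms of $A_{p,q}'$ we put the differentiated factor in $\ell^\infty$ and use \eqref{der}. This gives
\[
\|A(s)\|_{\ell^2}\le R^3,
\qquad
\|A'(s)\|_{\ell^2}\le3|\gamma|R^2\|w(s)\|_{L^3}^3\quad\text{a.e.}
\]
Now apply Minkowski's inequality to \eqref{ibp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Relabel the sequence so that $\|u_{0,n}\|_{L^2}^2\to\alpha^2$, and fix $T>0$. By Theorem \ref{bou}, the norms $\|u_n(t)\|_{L^2}$ and $\|u_n\|_{L^4(Q_T)}$ are uniformly bounded. By \eqref{der} and H\"older's inequality,
\[
|a_k[u_n](t)-a_k[u_n](t')|\le C|t-t'|^{1/4}.
\]
Ascoli's theorem and a diagonal argument give a subsequence along which every $a_k[u_n]$ converges uniformly on $[-T,T]$. In view of the $L^2$ bound, $u_n(t)$ then has a weak limit $v(t)$ in $L^2(\T)$ for each $|t|\le T$, and the limit of $a_k[u_n]$ is $b_k:=a_k[v]$. Moreover $v\in L^4(Q_T)$, because $u_n$ is bounded in that space and tends to $v$ in distributions.

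Fix $k$ and $t$. Each $I_{p,q}$ involves only three coefficients, so $I_{p,q}(u_n)\to I_{p,q}(v)$. The arrays $(pq\,I_{p,q}(u_n))$ are bounded in $\ell^2(\Z_*^2)$ by Lemma \ref{key}. They therefore converge weakly in that space to $(pq\,I_{p,q}(v))$. Pairing with $(1/(pq))\in\ell^2(\Z_*^2)$ gives
\begin{equation}\label{lim}
\sum_{p,q\ne0}I_{p,q}(u_n)\longrightarrow\sum_{p,q\ne0}I_{p,q}(v),
\end{equation}
and all these sums converge absolutely.

Write \eqref{duh} for $u_n$ and expand the integral by Lemma \ref{split}. Using \eqref{lim} and $\|u_n(s)\|_{L^2}^2=\|u_{0,n}\|_{L^2}^2\to\alpha^2$, we obtain in the limit
\[
b_k(t)=\widehat{u_0}(k)
+i\gamma\int_0^t\Bigl(\frac{\alpha^2}{\pi}-|b_k|^2\Bigr)b_k\,ds
+i\gamma\sum_{p,q\ne0}I_{p,q}(v).
\]
Lemma \ref{split}, applied now to $v$, turns this into
\begin{equation}\label{eqv}
b_k(t)=\widehat{u_0}(k)+i\int_0^t\bigl(\gamma\,a_k[|v|^2v]+\theta'b_k\bigr)\,ds,
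\end{equation}
where $\theta$ is the real Lipschitz function
\[
\theta(t)=\frac\gamma\pi\int_0^t\bigl(\alpha^2-\|v(s)\|_{L^2}^2\bigr)\,ds .
\]
Since \eqref{eqv} holds for all $k$ and $t$, the product rule shows that $e^{-i\theta}v\in L^4(Q_T)$ satisfies \eqref{duh} with datum $u_0$. By uniqueness, $v(t)=e^{i\theta(t)}u(t)$. This holds for every $|t|\le T$, as the Fourier coefficients of both sides are continuous. In particular $\|v(s)\|_{L^2}=\|u_0\|_{L^2}$, and so
\[
\theta(t)=\frac\gamma\pi\bigl(\alpha^2-\|u_0\|_{L^2}^2\bigr)t .
\]
The same argument applies to any subsequence of $(u_n)$ and produces the same limit, so the whole relabelled sequence converges. As $T$ is arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIT} A. Babin, A. Ilyin and E. Titi, \emph{On the regularization mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math. 64 (2011), 591--648.

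\bibitem{B} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. Part I: Schr\"odinger equations}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{An instability property of the nonlinear Schr\"odinger equation on $S^d$}, Math. Res. Lett. 9 (2002), 323--335.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Instability of the periodic nonlinear Schr\"odinger equation}, preprint, 2003.

\bibitem{GKO} Z. Guo, S. Kwon and T. Oh, \emph{Poincar\'e--Dulac normal form reduction for unconditional well-posedness of the periodic cubic NLS}, Comm. Math. Phys. 322 (2013), 19--48; arXiv:1103.5271.

\bibitem{GO} Z. Guo and T. Oh, \emph{Non-existence of solutions for the periodic cubic NLS below $L^2$}, Int. Math. Res. Not. (2018), 1656--1729; arXiv:1510.06208.

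\bibitem{M} L. Molinet, \emph{On ill-posedness for the one-dimensional periodic cubic Schr\"odinger equation}, Math. Res. Lett. 16 (2009), 111--120; arXiv:0806.4538.

\bibitem{OS} T. Oh and C. Sulem, \emph{On the one-dimensional cubic nonlinear Schr\"odinger equation below $L^2$}, Kyoto J. Math. 52 (2012), 99--115; arXiv:1007.2073.

\bibitem{OW} T. Oh and Y. Wang, \emph{Normal form approach to the one-dimensional periodic cubic nonlinear Schr\"odinger equation in almost critical Fourier--Lebesgue spaces}, J. Anal. Math. 143 (2021), 723--762; arXiv:1811.04868.

\bibitem{S} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{TT} H. Takaoka and Y. Tsutsumi, \emph{Well-posedness of the Cauchy problem for the modified KdV equation with periodic boundary condition}, Int. Math. Res. Not. (2004), 3009--3040.

\end{thebibliography}

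\end{document}
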